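# Collapse and Jamming of Randomly Linked Self-Avoiding Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a self-avoiding lattice polymer of $N$ steps in which $M$ randomly chosen pairs of monomers must stay in contact. In every dimension $d\ge3$ we prove that the links can be accommodated only up to $M$ of order $N^{1-1/d}$. At this scale the polymer is compact, while far below it the links cost no free energy per monomer. Below the threshold the polymer is swollen by a power of $N^{1-1/d}/M$, so the collapse exponent is $\phi=1-1/d$ rather than the conjectured $1-1/(d\nu)$. Swelling is proved for $d\ge5$, and for all $d\ge3$ if an arbitrarily weak repulsion $r^{-\lambda}$ with $d<\lambda<3d/2$ is added. For the bare chain in $d=3,4$ it is conditional on power-law decay of the critical two-point function. For $d\ge5$ we also find the size exponent for every $M$ below the threshold.

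## I. Introduction

A long polymer in a good solvent is swollen by its excluded volume. Its size grows with the number of monomers as $N^\nu$, with $\nu\approx0.588$ in three dimensions. Permanent crosslinks pull the other way, and enough of them make the molecule compact, with size of order $N^{1/d}$. A basic question is how many are required.

Kantor and Kardar (KK) [1] posed this question for $M$ links between uniformly random pairs of monomers. For an ideal chain they bounded the squared end to end distance from below by $N/M$, and found numerically that it is close to $1.5N/M$. This contradicted the early collapse proposed by Bryngelson and Thirumalai [2]. Solf and Vilgis [3] obtained the same scaling for the radius of gyration. For a self-avoiding chain KK conjectured
$$R\propto (N/M)^\nu ,\qquad\text{with collapse at } M\propto N^\phi,\quad \phi=1-\frac1{d\nu}. \tag{1}$$
They regarded this number of links, about $N^{0.43}$ in $d=3$, as necessary, and left open whether it suffices.

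Later estimates disagree. Camacho and Schanke [4] used affine network theory to predict $\phi=4/3$ in $d=3$. Vilgis [5] used a Flory argument to predict $R\propto(N^3/M^2)^{1/(d+2)}$, and hence a limit of $N^{1-1/d}$ links for $d<4$. In geometry, Kolmogorov and Barzdin [6] showed that a random bounded-degree graph on $M$ vertices, built from thick wires in three dimensions, needs a radius of order $M^{1/2}$ and fits within it (see [7,8] for extensions). Their argument concerns one embedding, with wires of adjustable length. The strands of a polymer have prescribed lengths, and its size is determined by the entropy of all embeddings.

In this work we prove that the threshold for the strictly self-avoiding chain is $N^{1-1/d}$, which is the value predicted by Vilgis. The main difficulty is the dilute side of the threshold. There we adapt the wiring of Ref. [6] so that it preserves almost all the entropy of the chain, and we show that compact conformations lose more. In $d\ge5$ the two estimates can be matched, which gives the size exponent.

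Section II defines the model and states the results. Section III shows that many links force compactness and then jamming. Section IV bounds the cost of few links, and Sec. V the cost of confinement. Section VI treats $d\ge5$, and Sec. VII discusses what remains open.

## II. Model

A conformation is a nearest-neighbor self-avoiding walk $\omega_0=0,\omega_1,\dots,\omega_N$ on $\mathbb Z^d$, with weight
$$\exp\Big(-g\sum_{i<j}|\omega_i-\omega_j|^{-\lambda}\Big). \tag{2}$$
We consider the *bare chain*, $g=0$, and the *chain with a tail*, for which $g>0$ is arbitrary and $d<\lambda<3d/2$. In both cases the interaction energy of any one monomer is bounded. Let $c_n$ be the total weight of $n$-step walks. Since $c_{n+m}\le c_nc_m$, the limit $\mu=\lim c_n^{1/n}>0$ exists, and $c_n\ge\mu^n$.

The $M\ge1$ links have $2M$ independent endpoints, uniform on $\{0,\dots,N\}$, and are quenched. A conformation is *allowed* if every linked pair is within distance $a$, where $a\ge100(d+1)$ is fixed. Let $Z$ be the total weight of allowed conformations, and $F=\ln(c_N/Z)$ the free energy of linking. We write
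$$s=\frac NM,\qquad \theta=\frac{M^{d/(d-1)}}{N},$$
so that $s=N^{1/d}\theta^{-(1-1/d)}$. Self-avoidance alone gives $R_g\ge cN^{1/d}$ for the radius of gyration.

Positive constants $c,C$ may change from line to line, and do not depend on $N$ or $M$. The last coordinate is called the height. The results below hold with probability tending to one over the links as $N\to\infty$, uniformly in the stated range of $M$. The word *typically* means with thermal probability tending to one.

**(A) Threshold.** *For $d\ge3$ there are constants $0<\theta_0<1<\theta_1$ with the following properties.*

1. *If $\theta\ge\theta_1$, there is no allowed conformation.*
2. *If $\theta\ge\delta$ for a fixed $\delta>0$, every allowed conformation has $R_g\le C_\delta N^{1/d}$, and $F\ge c_\delta N$.*
3. *If $\theta\le\theta_0$, allowed conformations exist, and $F\le CN\theta^{1/3}$.*

For the bare chain let $c_n(x)$ count the walks ending at $x$, and let $G(x)=\sum_nc_n(x)\mu^{-n}$ be the critical two-point function. We shall refer to the condition
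$$\sum_xG(x)^p<\infty\quad\text{for some finite }p\ge2. \tag{3}$$
Hara and Slade [9] proved it with $p=2$ for $d\ge5$. It follows from any power-law decay of $G$, and the expected decay in $d=3$ is about $|x|^{-1.03}$.

**(B) Swelling.** *Let $d\ge3$. Suppose that the chain has a tail, or that it is bare and (3) holds. There is $\kappa>0$ such that for $\theta\le\theta_0$, typically*
$$R_g\ge cN^{1/d}\theta^{-\kappa}. \tag{4}$$

**(C) Size.** *For the bare chain in $d\ge5$ with $\theta\le\theta_0$, typically $R_g=R_*N^{o(1)}$, where*
$$R_*=\max\Big\{(N/M)^{1/2},\ (N^3/M^2)^{1/(d+2)}\Big\}. \tag{5}$$

## III. Many Links

We begin with restrictions that apply to every allowed conformation. Assume $M\le N$, and divide the monomers into $M$ consecutive *blocks* whose sizes differ by at most one. Each block has between $(N+1)/(2M)$ and $2s$ monomers. Two blocks are *joined* if they are consecutive or share a link.

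With probability at least $1-C/M$, the following holds. Whenever the blocks are partitioned into sets $S,W,T$, with $S$ and $T$ nonempty and not joined,
$$\min(|S|,|T|)\le32\,|W|\ln\frac{eM}{|W|}. \tag{6}$$
To see this, let $v=|W|\ge1$ and let $u$ be the left side. The case $v\ge M/2$ is trivial. Otherwise the larger of $S,T$ has at least $M/4$ blocks, so a given link joins them with probability at least $u/(8M)$. The probability that no link does so is at most $e^{-u/8}$, which is less than $(eM/v)^{-4v}$ if (6) fails.

Removing $W$ cuts the backbone into at most $v+1$ intervals, each lying wholly in $S$ or in $T$. There are thus at most $\binom Mv2^{v+1}\le(eM/v)^{3v}$ partitions to consider. The total failure probability is at most $\sum_v(v/eM)^v\le C/M$.

As in Ref. [6], expansion limits the size. Fix a coordinate, let $f_i$ be its value at the first monomer of block $i$, and shift the origin so that a median of the $f_i$ is zero. The values at joined blocks differ by at most $\Delta=4s+a$. Let $\sigma_r$ be the fraction of blocks with $f_i>r\Delta$. Applying (6) to $W=\{i:r\Delta<f_i\le(r+1)\Delta\}$ gives
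$$\sigma_{r+1}\le C(\sigma_r-\sigma_{r+1})^{3/4}.$$
Hence $\sigma_{r+1}^{-1/3}\ge\sigma_r^{-1/3}+c$, and $\sigma_r\le Cr^{-3}$. The same holds for negative values and for each coordinate. Summing the tails,
$$cN^{1/d}\le R_g\le Cs. \tag{7}$$
This gives the size bound in (A2). It also gives (A1): keep only the first $\lceil(\theta_1N)^{1-1/d}\rceil$ links, and note that the two bounds in (7) conflict if $\theta_1$ is large.

We next prove $F\ge c_\delta N$ for the bare chain with $\delta\le\theta\le\theta_1$. The chain with a tail is treated in Sec. V. In each coordinate take the interval between the quantiles $1/(4d)$ and $1-1/(4d)$ of the monomers. The product of these intervals contains half of the monomers, so one of them contains at least $(N/2)^{1/d}$ integer levels.

For each such level $z$, let $W_z$ consist of the blocks that come within $a$ of it. The remaining blocks above $z$ are not joined to those below. Equation (6) then forces $|W_z|\ge cM$. Summing over $z$, the mean diameter of a block is at least $cN^{1/d}\ge\alpha s$, with $\alpha=\alpha(\delta)>0$. At least $\alpha M/4$ blocks therefore have diameter at least $\alpha s/2$.

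Duminil-Copin and Hammond [10] proved that, for every $\alpha'>0$, an exponentially small fraction of $n$-step walks reach distance $\alpha'n$. Ignoring the avoidance between blocks, we obtain $Z\le C^M\mu^Ne^{o(N)-c_\delta N}$. Since $M=o(N)$, the claim follows.

In $d=2$ the restriction is far more severe: for any fixed $a$, no conformation is allowed once $M\to\infty$. Discarding links, we may assume $M\le N^{1/4}$ and that the endpoints are distinct. Draw each link as a short curve in general position. It crosses the chain and the other links a bounded number of times. The crossings, the link endpoints and the first monomers of blocks are then the vertices of a planar graph of size $O(M)$.

By the planar separator theorem [11], deleting $O(\sqrt M)$ vertices leaves two unconnected parts, each containing at most $2M/3$ first monomers. Put in $W$ each block that contains a deleted vertex, or an endpoint of a link through one. The resulting partition violates (6).

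## IV. Few Links

We prove (A3) by constructing many allowed conformations. The contacts are made in a horizontal plane, and short strands hang below it. Long strands rise through a braid into separate columns, where they are nearly free.

### A. Bridges

A *bridge* is a walk whose first monomer is a lowest point and whose last monomer is a highest point. Its total weight $\beta_n$ satisfies
$$\mu^ne^{-C\sqrt n}\le\beta_n\le c_n\le\mu^ne^{C\sqrt n}. \tag{8}$$
For $g=0$ this is the Hammersley–Welsh bound [12]. We check that their unfolding also works with a tail.

Reflect the part of a walk after its last highest point in the horizontal plane through that point, and repeat until the endpoint is highest. Then treat the initial part in the same way, using lowest points. No distance decreases, so the weight does not decrease. In each of the two stages the gains in height are strictly decreasing and sum to at most $n$. These gains and the final bridge determine the walk. Counting partitions gives $c_n\le e^{C\sqrt n}\beta_n$.

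Conversely, stack $k$ bridges, separated by vertical *spacers* of $q=\lceil\sqrt n\,\rceil$ steps. The interaction of one bridge with the others is at most $Cn^2\sum_j(jq)^{-\lambda}\le C\sqrt n$, since $\lambda>3$. Each spacer also costs at most $C\sqrt n$. Thus $c_{k(n+q)}\ge\beta_n^ke^{-Ck\sqrt n}$, and letting $k\to\infty$ gives $\beta_n\le\mu^ne^{C\sqrt n}$. With $c_n\ge\mu^n$, this proves (8).

### B. Short strands

Put $h=40(d+1)$, and round each link endpoint down to a multiple of $h$. We may assume that $h$ divides $N$, since building a slightly longer chain and truncating it costs a constant factor. The rounded endpoints, together with $0$ and $N$, are the *nodes*. The portions between consecutive nodes are the *strands*.

Fix $\ell_0$ with $h\le\ell_0\le s/200$, and call a strand *short* if its length is at most $\ell_0$. An $\ell$-cluster is a maximal set of nodes connected by links and by strands of length at most $\ell$. Let $K(\ell)$ be the size of the largest one.

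Call two links close if they have endpoints within $2\ell$ of each other along the chain. Given one link, another is close to it with probability at most $20\ell/N$. For $\ell\ge h$ the links of an $\ell$-cluster are connected by closeness. Counting spanning trees, the probability that some cluster has at least $k$ links is at most
$$\binom Mkk^{k-2}\Big(\frac{20\ell}N\Big)^{k-1}\le eM\Big(\frac{20e\ell}s\Big)^{k-1}.$$
A cluster with $k$ links has at most $2k+2$ nodes. Use this bound with $(\ell,k)=(\ell_0,\lceil2\ln N\rceil)$ and with $(\ell,k)=(\ln^2N,d+1)$, recalling that $M\le N^{1-1/d}$. With probability tending to one, $K(\ell_0)\le5\ln N$ and $K(\ln^2N)\le2d+2$. Consequently
$$K(\ell)\le\ell/20\qquad(h\le\ell\le\ell_0). \tag{9}$$

Consider the grid $Q=\{4,8,\dots,4n\}^{d-1}$ at height zero, with rows parallel to $e_1$. Each node is placed midway between two consecutive points of a row, its *ports*, and the chain passes straight from one port to the other. Successive nodes are 8 apart.

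Clusters are nested as $\ell$ varies, so the nodes can be ordered in such a way that every $\ell$-cluster with $\ell\le\ell_0$ is an interval. Fill the rows in this order, without splitting an $\ell_0$-cluster. Linked nodes belong to one $h$-cluster. The original linked monomers will therefore be within $8(2d+1)+2h\le a$ of each other, however the strands are completed.

Treat the short strands in order of increasing length. A strand of length $\ell$ needs a path of $\ell-4$ steps between two ports in one row, at an even distance $\Delta\le8K(\ell)$. Any earlier strand spanning an overlapping part of that row belongs to the same $\ell$-cluster, which contains fewer than $K(\ell)$ strands. We can thus give the new strand a depth $j\in\{1,\dots,K(\ell)\}$ that none of these uses.

Its path descends $y\ge j$ steps from the first port, takes one step along $e_2$, and climbs to depth $j$. It takes another step along $e_2$ and runs parallel to the row for $\Delta$ steps. It then takes two steps back along $e_2$ and climbs to the second port. The length is $2y+\Delta+4$, and by (9) the choice $y=(\ell-\Delta-8)/2$ is at least $j$. All sites outside the run are private to one of the two ports, and overlapping runs have different depths. The paths are therefore disjoint.

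### C. Braids

Any permutation of $Q$ can be realized by disjoint paths of length at most $Cn$, from height zero to a common height above it.

First suppose that the permutation preserves each grid line parallel to a given axis. The $i$th point of a line rises to height $i$, takes one step along a second horizontal axis, and runs parallel to the line as far as its destination. It takes a second sideways step and rises to height $n+1$. It then takes two steps back and one step up. These paths are disjoint. This is where $d\ge3$ is needed.

A general permutation $\pi$ is a product of $2d-3$ such permutations, by a standard argument from switching networks [13]. Draw an edge from the row of $x$ to the row of $\pi(x)$ for each $x\in Q$. This is an $n$-regular bipartite multigraph, so König's theorem gives it a proper edge coloring with $n$ colors. Move each point along its row to the position given by its color. Within each slice of constant color, move the points to their target rows by induction on the dimension. Finally move them along those rows.

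### D. Long strands

Choose
$$m=\lceil\theta^{-2/3}\rceil,\qquad n=2m\big\lceil(16M)^{1/(d-1)}\big\rceil,\qquad \ell_0=C_1n,$$
where $C_1$ is a large constant. Then $n\ge N^{1/d}$ and $Mn\le CN\theta^{1/3}$. In particular $\ell_0\le s/200$ if $\theta_0$ is small. Each row can hold at least $n/4$ nodes, so all nodes fit in $Q$.

Use a braid to take the two ports of each long strand to neighboring points of the subgrid of spacing $4m$. There are enough disjoint pairs of such points. A column is now built above each of them.

By (8) and the pigeonhole principle, the $m$-step bridges with some fixed displacement have total weight at least $\mu^me^{-C\sqrt m}$. So do the bridges with the opposite horizontal displacement and the same height. A *unit* consists of a spacer of $q=\lceil\sqrt m\,\rceil$ steps, a bridge of the first kind, another spacer, and a bridge of the second kind. It returns to the axis of its column, and stays within $m$ of that axis.

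Give the two columns of a strand $k$ units each, extend both vertically by $y$ steps, and connect their tops by $4m$ horizontal steps. The length left after subtracting the node steps, the two braid paths and this connection is even, and it is positive if $C_1$ is large. It can therefore be written as $4k(m+q)+2y$, with $1\le y\le2(m+q)$.

Every choice of the bridges now gives a different allowed conformation. The number of steps outside bridges is at most $C(Mn+N/\sqrt m)$, and each costs bounded energy. Different bridges in one column interact by at most $C\sqrt m$ per bridge, as above. Different columns are at least $2m$ apart, and a cube of side $m$ contains at most $Cm^{3/2}$ bridge monomers. Their interaction is thus at most $Cm^{3/2-\lambda}\le C/\sqrt m$ per monomer. Altogether,
$$Z\ge\mu^N\exp\big[-C(Mn+N/\sqrt m)\big]\ge\mu^Ne^{-CN\theta^{1/3}}. \tag{10}$$
Since $N\theta^{1/3}\ge N^{2/3}$, Eqs. (8) and (10) give (A3).

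## V. Confined Chains

We now forget the links. Under either hypothesis of (B), we show that there are $\kappa'>0$ and $m_0$ such that
$$\text{weight of }\{R_g^d\le Nm^{\kappa'}\}\ \le\ \mu^Ne^{-N/m}\qquad(m_0\le m\le N^{1/d}). \tag{11}$$
Taking $m=\lfloor c\theta^{-1/d}\rfloor$ with $c$ small makes this negligible compared with (10), and proves (4). If this $m$ is below $m_0$, then (4) already follows from $R_g\ge cN^{1/d}$. Taking $m$ fixed and large instead, (7) and (11) complete (A2) for the chain with a tail.

Throughout we use the fact that $R_g\le R$ places three quarters of the monomers in a cube of side $4R$.

### A. Chain with a tail

Divide that cube into at most $N/(24m)$ equal cells of diameter at most $Cm^{(1+\kappa')/d}$. Cells with fewer than $6m$ monomers hold at most $N/4$ in total. Hence at least $N/2$ monomers each share a cell with $3m$ others that are more than $m$ steps away along the chain.

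Cut the chain into pieces of $m$ steps. All of these pairs lie in different pieces. By (8), the weight in (11) is at most
$$\mu^N\exp\big[CNm^{-1/2}-cNm^{1-(1+\kappa')\lambda/d}\big].$$
Choosing $(1+\kappa')\lambda<3d/2$ proves (11).

### B. Bare chain

Assume (3), and give each $n$-step walk the *mass* $\mu^{-n}$. Since $G$ is bounded, the walks of at most $n$ steps from a given site have total mass at most $Cn^d$. For a finite set $A$, put
$$B(A)=\max_{z\in A}\sum_{y\in A}G(y-z).$$
For every integer $j\ge1$, the $n$-step walks, with any starting point, that have at least $2jB(A)$ monomers in $A$ have mass at most
$$C|A|\,n^{2d}\,2^{-j}. \tag{12}$$
This is the usual moment argument for occupation times. Each such walk has at least $[2B(A)]^j$ ways of marking $j$ of its visits. Cutting at the marks bounds the mass of all marked walks by $C|A|n^{2d}B(A)^{j-1}$.

For an $m$-step walk $\gamma$, let $\bar\gamma$ be its set of sites other than the first. Suppose that a translation-invariant class of *regular* $m$-step walks has two properties:

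- Every regular walk has diameter at most $D$, and $B(\bar\gamma)\le B$.
- The irregular walks from the origin have mass at most $m^{-10d}$.

Let $R^d=Nm/(B\ln^4m)$. We claim that if $R\ge D$, $m\ge m_0$ and $N/m\ge\ln^2N$, then
$$\#\{\omega:R_g\le R\}\le\mu^Ne^{-N/m}. \tag{13}$$
By Hölder's inequality we may declare all walks regular, with $D=m$ and $B=Cm^{1-1/p}$. Thus (13) gives (11) with $\kappa'=1/(2p)$.

To prove (13), we apply the container algorithm of Kleitman and Winston [14] to pieces of the chain. Fix the cube of side $4R$, for which there are at most $N^C$ choices. Enlarge it by $D$ to a cube $\Lambda$ with $V\le CR^d$ sites. Let $\mathcal V$ be the set of regular walks in $\Lambda$, and write $\|\cdot\|$ for mass, so that $\|\mathcal V\|\le CVm^d$. Two walks *meet* if $\bar\gamma\cap\bar\gamma'\ne\emptyset$. Put $\varepsilon_m=m^{-10d-3}$.

Any family $\mathcal C\subset\mathcal V$ with $\|\mathcal C\|\ge\varepsilon_mV$ has a member that meets many others. Indeed, the Cauchy–Schwarz inequality gives
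$$\sum_{\gamma,\gamma'\in\mathcal C}|\bar\gamma\cap\bar\gamma'|\ge\frac{m^2|\mathcal C|^2}V .$$
For some $\gamma$, therefore, $\mu^{-m}\sum_{\gamma'\in\mathcal C}|\bar\gamma\cap\bar\gamma'|\ge m^2\|\mathcal C\|/V$. By (12), the walks that overlap $\bar\gamma$ in more than $\Omega=CB\ln m$ sites have mass at most $\varepsilon_m$. They contribute at most $m\varepsilon_m$, which is at most half of this lower bound. Hence $\gamma$ meets at least a fraction $m^2/(2\Omega V)$ of $\mathcal C$.

Cut a conformation into $k=\lfloor N/m\rfloor$ pieces and a remainder. Let $I$ be the set of its pieces that lie in $\mathcal V$; no two of them meet. Start with $\mathcal C=\mathcal V$ and $T=\emptyset$. While $\|\mathcal C\|\ge\varepsilon_mV$, select the member $\gamma$ of $\mathcal C$ that meets the most members, breaking ties by a fixed order.

- If $\gamma\notin I$, delete it from $\mathcal C$.
- If $\gamma\in I$, put it in $T$, and delete from $\mathcal C$ every walk that it meets, including itself.

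At the end $I\subset T\cup\mathcal C$. The final $\mathcal C$ is determined by $T$, because the procedure can be rerun with $T$ in place of $I$. Each addition to $T$ removes at least the above fraction of $\mathcal C$, so
$$|T|\le1+\frac{C\Omega V\ln m}{m^2}\le\tau:=\frac{Ck}{\ln^2m}.$$
Since $\|\mathcal V\|\le km^C$, the sum of $\mu^{-m|T|}$ over all possible $T$ is at most $\sum_{i\le\tau}\|\mathcal V\|^i/i!\le e^k$ for large $m$.

Given $T$, call a site *heavy* if the members of the final $\mathcal C$ starting there have mass greater than $m^{-10d}$. There are at most $Vm^{-3}\le k/8$ heavy sites. Call a piece *light* if it is irregular, or if it lies in $\mathcal C$ and starts at a site that is not heavy. At least $k/2$ pieces touch the original cube, and they start at distinct sites. At least $k/2-\tau-k/8\ge k/4$ pieces are therefore light.

Now specify which pieces belong to $T$, which are light, and which are neither, and build the chain in order. A piece of $T$ is determined by its starting site, and its mass has already been counted. A light piece contributes at most $2m^{-10d}$, and any other piece at most $Cm^d$. The total mass is at most
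$$N^Ce^k3^k(Cm^d)^{k+1}(2m^{-10d})^{k/4}\le e^{-2k}.$$
This proves (13), and completes (B).

### C. Contacts

Even without (3), the bare chain below threshold lacks the distant contacts of a liquid globule. A *distant contact* is a unit square with two opposite sides that are bonds more than $m$ steps apart along the chain. For $\theta\le\theta_0$ and any $m\le N$, their number is typically at most
$$CN\big(m^{-1/2}+\theta^{1/3}\big). \tag{14}$$

The proof is a local modification in the manner of Kesten [15]. From $J$ contacts select $cJ$ disjoint squares. For any subset of them, replace the earlier bond of each square by the other three sides. This map is injective, because the inserted monomers are exactly the first visits to doubly visited sites.

The image consists of $\lceil N/m\rceil$ self-avoiding pieces of length at most $3m$. By (8), all such images have total mass at most $e^{CN/\sqrt m}$. Conformations with $J$ contacts therefore have mass at most $e^{CN/\sqrt m}(1+\mu^{-2})^{-cJ}$. Comparison with (10) gives (14).

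## VI. High Dimensions

Let $g=0$ and $d\ge5$. We use four known facts:

- $c_n\le C\mu^n$ [9].
- The diffusively rescaled walk converges to Brownian motion [9].
- $G(x)\le C(1+|x|)^{2-d}$ [16].
- $\sum_nc_n(x)\mu^{-n}e^{-\zeta n}\le Ce^{-c\sqrt\zeta|x|}$ for $0<\zeta\le1$. This combines the bubble and correlation length bounds of Ref. [9] with the exponential bound in Sec. 4.1 of Ref. [17].

Optimizing over $\zeta$, the $n$-step walks from the origin with diameter at least $D$ have mass at most
$$Cn^Ce^{-cD^2/n}. \tag{15}$$

Fix a small $\epsilon>0$, and put $\eta=N^\epsilon$ and $L=\ln N$. We write $X\lesssim Y$ for $X\le CL^CY$. Define $w=s/R_*$. Equation (5) gives
$$w^2\le s\le R_*^2,\qquad Mw^3\le R_*^{d-1},\qquad N/w^2=MR_*^2/s. \tag{16}$$
Moreover, either $R_*=w$ or $R_*^d=Nw^2$.

If $w\le\eta^{10d}$, the first alternative is impossible, since $s\ge N^{1/d}$. Equation (7) then already gives $R_g=R_*\eta^{O(1)}$. We may thus assume $w>\eta^{10d}$. Our aim is to improve (10) to
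$$Z\ge\mu^N\exp(-\eta^{11}N/w^2). \tag{17}$$
To achieve this, the strands must be allowed to pass through each other's columns.

### A. Bricks

For each power of two $b$ with $\eta^{1/2}/2\le b\le N$, there are a length $r_b$ and a height $H_b$ with $b^2\lesssim r_b\lesssim b^2$ and $b\le H_b\lesssim b$, having the following property. For every $x\in(2\mathbb Z)^{d-1}$ with $|x|_\infty\le10b$, there is a family of $r_b$-step bridges from $0$ to $(x,H_b)$, of mass at least $e^{-L^C}$. Each of them never returns to height zero, has diameter $\lesssim b$, and has $\lesssim b$ monomers at each height. We call them *bricks* of scale $b$.

To construct them, let $t\le b$ be a power of two above a large constant. By convergence to Brownian motion, a positive fraction of $t^2$-step walks reach their lowest point before their highest, with an increase of at least $t$ between these points in both height and first coordinate. By (15), all but a vanishing fraction have diameter at most $tL$. By (12), applied to horizontal cubes of side $2tL$, all but a vanishing fraction also have at most $CtL^3$ monomers at each height.

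Extract the bridge between the two extreme points. Using $c_n\le C\mu^n$ and the pigeonhole principle, we obtain a family of mass at least $N^{-C}$, with a common length and a common displacement $u$, where $t\le u_1,u_d\le tL$. By (15) the length is $\gtrsim t^2$.

Precede each bridge by a vertical step. Two such bridges, with their horizontal coordinates suitably permuted and reflected, form a *move* with horizontal displacement $0$ or $\pm2u_1e_i$. All these moves have the same length and height. As the smallest moves we take those made from single horizontal steps, with displacement $0$ or $\pm2e_i$.

Now go through the scales in decreasing order. At scale $t$, at most $CL$ moves reduce the remaining displacement to less than $2tL$ in each coordinate, and the smallest moves reduce it to zero. Padding with null moves makes the number of moves at each scale independent of $x$. This gives the bricks.

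### B. Placing the strands

Put $R=\eta R_*$ and $\ell_0=\eta^4R$, so that $\ell_0\le s/200$. With probability tending to one, every strand has length $\lesssim s$. The expected number of strands of length at most $\ell$ is at most $CM\ell/s$. By Markov's inequality, the actual number is $\lesssim M\ell/s$ for all dyadic $\ell$, again with probability tending to one.

Lay out each $\ell_0$-cluster as in Sec. IV B, on its own copy of $Q$ with $n\lesssim\eta$. Braid its ports of long strands to points at mutual distance at least $\eta$. Place these copies, translated by even vectors, on a lattice in $[0,R]^{d-1}$ with spacing of order $R/M^{1/(d-1)}$. By (16) there is ample room. Heights are now measured from the top of the braids.

A long strand of length $\ell$ consists of two rising *legs* and an *arch* connecting their tops. Let $b_0$ and $b_*$ be the largest powers of two not exceeding $\eta^{1/2}$ and $\ell/(\eta R)$ respectively. Then $\eta^3/2\le b_*\lesssim w/\eta^2$. Both legs follow the same schedule of bricks:

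- The *opening* uses the scales $b_0,2b_0,\dots,b_*$ once each.
- The *plateau* uses the scale $b_*$ a further $k$ times.
- The *closing* uses the scales $b_*/2,\dots,b_0$, each at least once and $\lesssim1$ times.

The arch rises $y$ steps, crosses an even distance $\Delta\in[\eta,\eta+2]$ along $e_1$, and descends $y$ steps. Choosing $k$ and then the closing multiplicities greedily makes the total length exactly $\ell$, with $1\le y\lesssim\eta$. The parity works as in Sec. IV D. We have $R/b_*\le k\lesssim\eta^2R^2/\ell$.

Give each strand an independent uniform target $q$ among the even points of $[0,R]^{d-1}$. The *guide* of a leg stays above its starting point $p$ during the opening, moves linearly to $q$ during the plateau, and then stays above $q$. The targets can be chosen so that, at each height, every horizontal cube of side $b\ge1$ contains
$$\lesssim1+M(b/R)^{d-1} \tag{18}$$
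guides.

Indeed, the starting points satisfy (18). At a given height a guide is at $p+t(q-p)$ for some $t\in[0,1]$. Group the legs by the dyadic size of $\Delta'=b+tR$. In one group, $\lesssim1+M(\Delta'/R)^{d-1}$ legs can reach the cube, and each does so with probability at most $C(b/\Delta')^{d-1}$. The expected number thus obeys (18). Chernoff's inequality and a union bound over heights and cubes finish the argument.

We place the strands one at a time, in order of increasing length. For each strand we first choose an even horizontal shift $\xi\in[0,b_*]^{d-1}$. Its two legs will end exactly above $q+\xi$ and $q+\xi+\Delta e_1$. From the end of the plateau onward, each leg is centered on its shifted axis; before that, it is centered on its guide. The junction between two consecutive bricks may be any even horizontal point within sup-distance $b$ of the center, where $b$ is the smaller of their scales. Bricks exist for all such choices.

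We claim that $\xi$ can be chosen so that a brick of scale $b$ has
$$\lesssim b^{d-2}\eta^{-1/2} \tag{19}$$
previously placed monomers within its reach, while the first bricks, the last bricks and the arch have none.

The first bricks are free because the starting points are $\eta$ apart. Consider any other brick in the opening or plateau. At the heights that it spans, an earlier leg either uses the same scale $b$, or belongs to a strand whose largest scale is at most $b$. That leg has $\lesssim b$ monomers per height, all within distance $\lesssim b$ of its guide. By (18) the number within reach is $\lesssim b^2[1+M(b/R)^{d-1}]$. Since $b^{4-d}\le2\eta^{-1/2}$ and $Mb^3/R^{d-1}\lesssim\eta^{-4}$, this gives (19).

For the closing, take $\xi$ uniformly at random. By the same count at scale $b_*$, a site at a given offset $\lesssim b_*$ from the shifted axis is occupied by an earlier strand with probability
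$$\lesssim b_*^{2-d}+Mb_*/R^{d-1}\lesssim\min\big\{b_*^{-2}\eta^{-1},\ \eta^{-3(d-2)}\big\}.$$
A closing brick has $\lesssim b^d$ sites within reach, and the last bricks and arch have $\lesssim\eta^d$. Markov's inequality gives a shift that satisfies all the requirements. The other leg of the same strand adds only $\lesssim b^2$ monomers to (19), and its last brick is out of reach of ours. This proves the claim.

Now consider a brick that is neither first nor last. Choose its two junctions uniformly and independently, and then choose the brick uniformly from its family, which depends only on their difference. For each difference, at most $\lesssim b$ translations of a given brick cover a given site. The site is thus covered with probability $\lesssim b^{2-d}$. By (19), the collision probability is $o(1)$.

For all but a fraction $o(1)$ of junction pairs, at least half of the family therefore avoids the earlier monomers. Call these pairs good. At each junction, at least nine tenths of the positions form good pairs with at least nine tenths of the next positions. Choosing such positions successively gives a sequence of good pairs along the whole leg. Different bricks of a leg occupy different heights, so their shapes can then be chosen independently.

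Each brick costs at most $L^C+\ln2$ relative to $\mu^{r_b}$. The number of bricks is $\lesssim M+\eta^2R^2\sum1/\ell\lesssim\eta^4N/w^2$. The number of other steps is $\lesssim\eta M+M\ell_0^2/s\lesssim\eta^{10}N/w^2$. This proves (17).

### C. Size

Let $D_i$ be the diameters of the blocks of Sec. III. By (15), the conformations with $\sum D_i^2>\eta^{12}MR_*^2$ have mass at most $N^{CM}\exp(-c\eta^{12}N/w^2)$. This is negligible compared with (17).

With $f_i$ and $W_z$ as in Sec. III, Eq. (6) gives $\#\{i:f_i\ge z\}\lesssim|W_z|$ for every $z\ge1$. Multiplying by $z$, summing, and treating negative levels in the same way,
$$\sum_if_i^2\lesssim\sum_i(D_i+a)(|f_i|+D_i+a).$$
The Cauchy–Schwarz inequality then yields $R_g^2\lesssim M^{-1}\sum_i(D_i+a)^2$. If $M\le L$, this bound holds trivially and (6) is not needed. Typically, therefore, $R_g\le\eta^7R_*$.

For the lower bound, first suppose that $R_*=w$. A ball of radius $r$ has $B(A)\le Cr^2$. By (12), the conformations with $R_g\le w\eta^{-6}$ have mass at most $N^C\exp(-c\eta^{12}N/w^2)$, which is again negligible.

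Finally suppose that $R_*^d=Nw^2$, and take $m=\lfloor w^2\eta^{-12}\rfloor$. Call an $m$-step walk regular if its diameter is at most $\sqrt m\ln m$ and every ball of radius $r\ge1$ contains at most $Cr^2\ln^2m$ of its monomers. By (12) and (15), the irregular walks have mass below $m^{-10d}$. Summing $G$ over dyadic shells gives
$$B(\bar\gamma)\le C\ln^2m\sum_{r=1,2,4,\dots}r^{4-d}\le C\ln^2m.$$
The radius in (13) is then at least $R_*\eta^{-3}$, which exceeds the diameter of a regular walk. Comparing (13) with (17), typically $R_g\ge R_*\eta^{-3}$. Since $\epsilon$ is arbitrary, (C) follows.

## VII. Discussions

Under either hypothesis of (B), a chain with $M=N^\alpha$ links exceeds the compact size by a power of $N$ for every $\alpha<1-1/d$. It is compact when $M$ is a small multiple of $N^{1-1/d}$, and it cannot be realized when $M$ is a large multiple. Thus
$$\phi=1-\frac1d ,$$
whatever the value of $\nu$. The number of links in Eq. (1) is not sufficient for collapse. In $d\ge5$, where $\nu=1/2$, the size law in Eq. (1) has the correct exponent precisely up to $M=N^{(d-4)/(d-2)}$. Beyond that point the Flory exponent of Ref. [5] takes over.

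For the bare chain in three dimensions, the threshold $N^{2/3}$ for jamming and for an extensive free energy is unconditional, as is the contact bound (14). We have not proved its swelling without (3). Such a proof would apply to a chain with a single link, and is closely related to showing that the ordinary self-avoiding walk is not space-filling. That is Question 4 of Ref. [10], and to our knowledge it remains open.

The tail removes the need for (3). Heuristically, two touching blobs of size $r$ interact through it with energy $r^{2/\nu-\lambda}$. For $3.41<\lambda<4.5$ in $d=3$ it is then expected to leave the universality class unchanged, although none of our proofs uses this.

The exponent $1/3$ in (A3), the exponent $\kappa$ and the contact range $a$ have not been optimized. The exact size exponent between the coil and the compact state in $d=3$ remains to be determined.

## References

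[1] Y. Kantor and M. Kardar, *Conformations of randomly linked polymers*, cond-mat/9603017.

[2] J. D. Bryngelson and D. Thirumalai, Phys. Rev. Lett. **76**, 542 (1996).

[3] M. P. Solf and T. A. Vilgis, J. Phys. A **28**, 6655 (1995).

[4] C. J. Camacho and T. Schanke, *From collapse to freezing in random heteropolymers*, cond-mat/9604174.

[5] T. A. Vilgis, *Crosslinked polymer chains with excluded volume: A new class of branched polymers?*, cond-mat/9711280.

[6] A. N. Kolmogorov and Ya. M. Barzdin, Problemy Kibernet. **19**, 261 (1967).

[7] M. Gromov and L. Guth, *Generalizations of the Kolmogorov–Barzdin embedding estimates*, arXiv:1103.3423.

[8] B. Barrett, D. Hume, L. Guth and E. Portnoy, *Thick embeddings of graphs into symmetric spaces via coarse geometry*, arXiv:2112.05305.

[9] T. Hara and G. Slade, Commun. Math. Phys. **147**, 101 (1992); Rev. Math. Phys. **4**, 235 (1992).

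[10] H. Duminil-Copin and A. Hammond, *Self-avoiding walk is sub-ballistic*, Commun. Math. Phys. **324**, 401 (2013).

[11] R. J. Lipton and R. E. Tarjan, SIAM J. Appl. Math. **36**, 177 (1979).

[12] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962).

[13] V. E. Beneš, *Mathematical Theory of Connecting Networks and Telephone Traffic* (Academic Press, 1965).

[14] D. J. Kleitman and K. J. Winston, Discrete Math. **41**, 167 (1982).

[15] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[16] T. Hara, Ann. Probab. **36**, 530 (2008).

[17] N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993).
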